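# Limits of orthogonal Hermite–Padé denominators and a matrix Fabry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosuwan and López Lagomasino proved that the denominators in a row of orthogonal Hermite–Padé approximants converge geometrically if and only if the functions have a full set of system poles. We extend the inverse half of this theorem to all regular measures. We then remove the assumption of a geometric rate. Under ratio asymptotics of the orthonormal polynomials, we characterize each system pole separately. Under Szegő asymptotics, we prove that every zero of the limit denominator is a system singularity, with a bound that accounts for multiplicities. For Taylor series this proves López Lagomasino's conjecture on system singularities. The main tool is a matrix version of Fabry's ratio theorem.

## 1. Introduction

### 1.1 Setting

Let $E\subset\mathbb C$ be a compact set whose complement is connected and regular for the Dirichlet problem. Let $\log\varphi$ be the Green function with pole at infinity, with $\varphi=1$ on $E$. If $E$ is a continuum, then $\varphi=|\Phi|$ off $E$, where $\Phi$ is the conformal map of $\overline{\mathbb C}\setminus E$ onto $|w|>1$ with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. We write $\Psi=\Phi^{-1}$.

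Put $D_\rho=\{\varphi<\rho\}$ and $\Gamma_\rho=\{\varphi=\rho\}$. For $h$ holomorphic near $E$, let $\rho(h)\in(1,\infty]$ be the largest $\rho$ such that $h$ extends holomorphically to $D_\rho$. We abbreviate
$$\operatorname{rt}x_n=\limsup_{n\to\infty}|x_n|^{1/n}.$$

Let $\mu$ be a finite positive measure on $E$ with infinite support and orthonormal polynomials $p_n=\kappa_nz^n+\cdots$, $\kappa_n>0$. Set
$$[h]_n=\int h\,\overline{p_n}\,d\mu,\qquad s_n(z)=\int\frac{\overline{p_n(x)}}{z-x}\,d\mu(x).$$
We call $\mu$ *regular* if $\kappa_n^{1/n}\to1/\operatorname{cap}E$.

Fix $\mathbf F=(F_1,\dots,F_d)$ holomorphic near $E$ and $(m_1,\dots,m_d)\in\mathbb N^d$. Put $m=\sum m_i$ and
$$V=\Big\{\sum v_iF_i:\ \deg v_i<m_i\Big\},$$
$$V_\rho=\{g\in V:\rho(g)\ge\rho\},\qquad V_\rho^+=\{g\in V:\rho(g)>\rho\}.$$
An $n$-th *denominator* is a nonzero polynomial $Q_n$ of degree at most $m$ with $[Q_ng]_n=0$ for all $g\in V$. It is taken monic unless stated otherwise. The approximants are $P_{n,i}/Q_n$, where $P_{n,i}=\sum_{k<n}[Q_nF_i]_kp_k$. When $p_n=z^n$, these are the classical type II Hermite–Padé denominators.

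For $\xi\notin E$, let $\mathcal G_{\xi,t}$ be the set of $g\in V$ that are holomorphic near $\overline D_{\varphi(\xi)}$ except for a pole of exact order $t$ at $\xi$. Let $\tau(\xi)$ be the largest $\tau\ge0$ for which $\mathcal G_{\xi,1},\dots,\mathcal G_{\xi,\tau}$ are nonempty. If $\tau(\xi)\geq1$, then $\xi$ is a *system pole* of order $\tau(\xi)$. For $1\le t\le\tau(\xi)$ put
$$R_{\xi,t}=\min_{1\le k\le t}\ \sup_{g\in\mathcal G_{\xi,k}}\rho\big((z-\xi)^kg\big).$$
Let $Q^{\mathbf F}=\prod(z-\xi)^{\tau(\xi)}$ and $\theta_{\mathbf F}=\max\varphi(\xi)/R_{\xi,\tau(\xi)}$, both taken over the system poles.

A function $g\in V_{\varphi(\xi)}$ is *regular at* $\xi$ if it continues analytically from $D_{\varphi(\xi)}$ to a neighbourhood of $\xi$. If some $g\in V_{\varphi(\xi)}$ is not regular at $\xi$, then $\xi$ is a *system singularity*.

Consider three statements.

- **(a)** $\deg Q^{\mathbf F}=m$.
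- **(b)** $Q_n$ is unique for large $n$, and $\theta:=\operatorname{rt}\|Q_n-Q\|<1$ for some polynomial $Q$ of degree $m$.
- **(c)** No nontrivial combination $\sum v_iF_i$ with $\deg v_i<m_i$ is a polynomial, and some choice of denominators satisfies $Q_n\to Q$ with $\deg Q=m$.

The first part of (c) is automatic if $Q_n$ is unique and of degree $m$ for large $n$. Indeed, a polynomial combination that is itself a polynomial makes one of the $m$ linear conditions redundant for large $n$, and then there is a denominator of degree less than $m$. So (b) implies (c), and so does (b) without any rate.

We write $\nu(Z)$ for the number of zeros of $Q$ in a set $Z$, counted with multiplicity.

### 1.2 Previous results

The main theorem of Bosuwan and López Lagomasino [1] assumes that $E$ is a continuum, that $\mu$ is regular, and that
$$|p_n|^{1/n}\to\varphi,\quad |s_n|^{1/n}\to1/\varphi\quad\text{locally uniformly in }\mathbb C\setminus E,\qquad \liminf\frac{\kappa_{n-m}}{\kappa_n}>0.\tag{1}$$
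It states that (a) and (b) are equivalent, that then $Q=Q^{\mathbf F}$ and $\theta=\theta_{\mathbf F}$, and that estimate (2) below holds. The Taylor case is due to Cacoq, de la Calle Ysern and López Lagomasino [2]. Faber and multipoint versions, also with a geometric rate, are in [3, 4]. The rate at which a point already known to be a system pole attracts zeros of $Q_n$ is studied in [5] and by Supuang and Bosuwan [6].

Without a rate, the scalar case $d=1$ was treated by Suetin [7] for Taylor series, by Buslaev [8, 9] for generalized Padé approximants, and by Bosuwan, López Lagomasino and Saff [10]. For vectors of Taylor series the situation was as follows.

- Buslaev's theorem [8] implies under (c) that each nonzero $g\in V$ is singular at *some* zero of $Q$.
- López Lagomasino [11] conjectured that *every* zero of $Q$ is a system singularity. (A further clause of that conjecture, about orders of poles, fails by an example in [5, §1].)
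- López Lagomasino and Zaldivar Gerpe [5] posed two conjectures for uniquely determined denominators. Their C1 says that a point attracting exactly $t\ge1$ zeros of $Q_n$ geometrically is a system pole of order $t$. Their C2 says that every point attracting a zero is a system singularity. They singled out C2 under (c) as an open case of particular interest.
- The strongest result I know is theirs [12]. It proves the singularity conjecture provided that, on every circle $|z|=\rho$ carrying more than one zero of $Q$ (with multiplicity), all those zeros are approached geometrically. They ask whether every Poincaré recurrence has a fundamental system that detects all its characteristic roots as singularities.

The proviso in [12] fails already for $\mathbf F=(\log(2-z),\log(2+z))$ with $m_1=m_2=1$, where $Q_n=z^2-4n/(n-2)$.

### 1.3 New results

The first theorem contains the main theorem of [1]. It allows disconnected sets, and its inverse half uses none of the conditions (1).

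Let $\rho_i^*$ be the largest $\rho$ such that $F_i$ is meromorphic in $D_\rho$ and each of its poles $\xi\in D_\rho$, of order $t$ say, satisfies $t\le\tau(\xi)$ and $R_{\xi,t}\ge\rho$.

**Theorem 1.** *Let $\mu$ be regular.*

1. *If (b) holds, then (a) holds, $Q=Q^{\mathbf F}$, and $\theta\ge\theta_{\mathbf F}$.*
2. *If (a) holds and $|s_n(\xi)|^{1/n}\to1/\varphi(\xi)$ at each system pole, then (b) holds with $\theta=\theta_{\mathbf F}$. Moreover, for each compact $K\subset D_{\rho_i^*}$ containing no system pole,*
$$\operatorname{rt}\|F_i-P_{n,i}/Q_n\|_K\le\|\varphi\|_K/\rho_i^*.\tag{2}$$

To drop the rate we use two standard classes of measures on a continuum $E$.

- **(R)** $p_{n+1}/p_n\to\Phi$ locally uniformly in $\mathbb C\setminus E$.
- **(S)** (R) holds, and $p_n/(c_n\Phi^n)\to W$ locally uniformly in $\overline{\mathbb C}\setminus E$, for some constants $c_n>0$ and some zero-free holomorphic $W$.

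For measures on an interval or on the boundary of a disk, (R) holds if $\mu'>0$ almost everywhere (Rakhmanov), and (S) holds under Szegő's condition.

Order the zeros $\zeta_{n,j}$ of $Q_n$ by their distance from a point $\zeta$. Let $\gamma(\zeta)$ be the number of $j$ with $\operatorname{rt}(\zeta_{n,j}-\zeta)<1$.

**Theorem 2.** *Assume (R) and (c).*

1. *$Q$ has no zero on $E$, and $\dim V_\rho/V_\rho^+=\nu(\Gamma_\rho)$ for $1<\rho<\infty$.*
2. *For every $\zeta\notin E$ we have $\tau(\zeta)=\gamma(\zeta)$, and*
$$\max_{0\le j<t}\operatorname{rt}Q_n^{(j)}(\zeta)=\frac{\varphi(\zeta)}{R_{\zeta,t}},\qquad1\le t\le\tau(\zeta).$$

The next theorem is the main result.

**Theorem 3.** *Assume (S) and (c). For every set $Z\subset\Gamma_\rho$ of zeros of $Q$,*
$$\dim V_\rho-\dim\{g\in V_\rho:\ g\text{ is regular at every point of }Z\}\ \ge\ \nu(Z).\tag{3}$$
*In particular, every zero of $Q$ is a system singularity. If $Q=\prod_{j=1}^m(z-\zeta_j)$, then $V$ has a basis $g_1,\dots,g_m$ such that $\rho(g_j)=\varphi(\zeta_j)$ and $g_j$ is singular at $\zeta_j$.*

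**Corollary 4.**

1. *Let $\mathbf F$ be a vector of formal power series. Suppose its classical Hermite–Padé denominators are unique for large $n$ and converge to $Q$, with $\deg Q=m$ and $Q(0)\ne0$. Then the series converge near $0$, every zero of $Q$ is a system singularity, and $\tau(\zeta)=\gamma(\zeta)$ for all $\zeta\neq0$.*
2. *Consider $f_n+\alpha_{n,1}f_{n-1}+\dots+\alpha_{n,m}f_{n-m}=0$, $n\ge m$, where $\alpha_{n,m}\ne0$ and $1+\sum_j\alpha_{n,j}z^j\to\prod_{j=1}^m(1-z/\zeta_j)$. There is a fundamental system whose $j$-th generating function has radius of convergence $|\zeta_j|$ and is singular at $\zeta_j$.*

This proves the singularity conjecture of [11], proves C1 and C2 under (c), and answers the question in [12].

Section 7 shows that C1 and C2 are false without (c). It also shows that Theorems 2 and 3 fail for measures satisfying only the hypotheses of [1]. I do not know whether (R) suffices in Theorem 3.

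## 2. A matrix Fabry theorem

Let $\mathbb D$ be the open unit disk. A power series converging in $|z|<|z_0|$ is *regular at* $z_0$ if its sum continues from that disk to a neighbourhood of $z_0$.

**Theorem 5.** *Let $Y_n\in GL_r(\mathbb C)$ satisfy $Y_{n+1}Y_n^{-1}\to A$, where all eigenvalues of $A$ have modulus $1$. Let $Z$ be a set of eigenvalues of total algebraic multiplicity $\nu$. If $k$ columns of $\sum Y_nz^n$ are regular at all the points $1/\lambda$, $\lambda\in Z$, then $k\le r-\nu$.*

For $r=1$ this is Fabry's ratio theorem, which we do not use. The idea is that multiplication by a slowly varying invertible matrix almost preserves the space of low-frequency sequences. Regularity makes a $\nu\times k$ block of this operator negligible on that space, and a dimension count gives the bound. Step 2 uses the classical Euler means, and Step 4 is a stability form of Ky Fan's maximum principle.

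*Proof.* **Step 1: normalization.** Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ list the eigenvalues, with $\lambda_1,\dots,\lambda_\nu\in Z$. The matrix $A$ has Jordan forms with arbitrarily small off-diagonal entries. Hence, for any $\varepsilon>0$, after multiplying all $Y_n$ on the left by a fixed invertible matrix and shifting the index, we have
$$\|Y_{n+1}Y_n^{-1}-\Lambda\|\le\varepsilon,\qquad\|Y_nY_{n+1}^{-1}-\Lambda^{-1}\|\le\varepsilon\qquad(n\ge0).\tag{4}$$
Since $\varepsilon$ is arbitrary, $\|Y_n^{\pm1}\|\le e^{o(n)}$. In particular the series converges in $\mathbb D$.

Assume the regular columns are the first $k$. Choose $0<\alpha<1/4$ such that they are holomorphic in $\mathbb D\cup\{|\lambda z-1|<4\alpha\}$ for each $\lambda\in Z$. Left multiplication and index shifts preserve this property, with the same $\alpha$. Put
$$\delta=\frac1{8r},\qquad\Delta=\cos((1-\delta)\alpha)-\cos\alpha,\qquad\varepsilon=\frac{\Delta}{4r},$$
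and arrange (4) for this $\varepsilon$. The matrices $U_n=\Lambda^{-n}Y_n$ satisfy
$$\|U_{n+1}U_n^{-1}-I\|\le\varepsilon,\qquad\|U_nU_{n+1}^{-1}-I\|\le\varepsilon,\qquad\|U_n^{\pm1}\|\le e^{o(n)}.\tag{5}$$
If $u_n=(U_n)_{ij}$ with $i\le\nu$ and $j\le k$, then $u(z)=\sum u_nz^n$ is holomorphic in $\Omega=\mathbb D\cup\{|z-1|<4\alpha\}$.

**Step 2: a cutoff.** Let $N\to\infty$ through multiples of $8r$, and put $M=\delta N$. Define
$$\chi(n)=2^{-M}\sum_{a=1}^{N-M-1}\binom{M}{n-a}.$$
Then $0\le\chi\le1$, $\chi$ is supported in $[1,N-1]$, and $\sum\chi(n)=N-M-1$. We claim that there is $c>0$ such that, for the entries $u_n$ above,
$$\sum_n\chi(n)u_ne^{in\omega}=O(e^{-cN})\quad\text{uniformly for }|\omega|\le2\alpha.\tag{6}$$

For $0\le\eta<\alpha$, let $C_\eta$ be the boundary of $\{|z|<1-\eta\}\cup\{|z-1|<\alpha\}$. On $C_0$ we have $|z|\ge1$ and $z\ne1$. So the continuous function
$$\psi(z)=\Big|\frac{1+z^{-1}}2\Big|^{\delta}\max(1,|z|^{-1})$$
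is less than $1$ on $C_0$. Fix $\eta>0$ and $c>0$ so small that $\psi\le e^{-2c}$ on $C_\eta$.

The rotations of $C_\eta$ and its interior through angles $|\omega|\le2\alpha$ stay in a compact subset of $\Omega$. By Cauchy's formula, the sum in (6) equals
$$\sum_{a=1}^{N-M-1}\frac1{2\pi i}\int_{C_\eta}u(e^{i\omega}z)\Big(\frac{1+z^{-1}}2\Big)^M\frac{dz}{z^{a+1}}.$$
Each integrand is $O(\psi^N)$, which proves (6).

**Step 3: three projections.** Work in $\mathcal H=\ell^2(\mathbb Z/2N\mathbb Z;\mathbb C^r)$, with representatives $-N<n\le N$. Let $U$ and $\chi$ act by multiplication by $U_{|n|}$ and $\chi(|n|)$. Let $(Sx)_n=x_{n+1}$.

The frequencies are $\omega=\pi j/N$ with $-N<j\le N$. Let $\Pi_\omega$ be the orthogonal projection onto $\{(e^{in\omega}v)_n:v\in\mathbb C^r\}$, so that $S=\sum e^{i\omega}\Pi_\omega$. Let $L$ and $L'$ be the numbers of frequencies with $|\omega|\le\alpha$ and $|\omega|\le(1-\delta)\alpha$. Then $L'/L\to1-\delta$.

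With $\mathbf e_j$ the coordinate vectors, define
$$\begin{aligned}
\mathcal E&=\operatorname{span}\{e^{in\omega}\mathbf e_j:|\omega|\le\alpha,\ j\le r\},\\
\mathcal E'&=\operatorname{span}\{e^{in\omega}\mathbf e_j:|\omega|\le\alpha,\ j\le k\},\\
\mathcal E''&=\operatorname{span}\{e^{in\omega}\mathbf e_j:|\omega|\le(1-\delta)\alpha,\ j\le\nu\}.
\end{aligned}$$
Let $P$, $P'$ and $\Pi$ be the orthogonal projections onto $U\mathcal E$, $U\mathcal E'$ and $\mathcal E''$. Then
$$\nu L'=\operatorname{tr}\Pi(I-P)+\operatorname{tr}\Pi(P-P')+\operatorname{tr}\Pi P'.\tag{7}$$
The middle term is at most $\operatorname{rank}(P-P')=(r-k)L$.

**Step 4: the first term of (7).** Put $T=USU^{-1}$. By (5), $\|T-S\|\le\varepsilon$. The space $U\mathcal E$ is invariant under $T$, and $T|_{U\mathcal E}$ is similar to $S|_{\mathcal E}$. Therefore
$$\operatorname{tr}PT=r\sum_{|\omega|\le\alpha}e^{i\omega},\qquad|\operatorname{tr}P(T-S)|\le\varepsilon rL.$$
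The numbers $w_\omega=\operatorname{tr}P\Pi_\omega$ lie in $[0,r]$ and sum to $rL$, and $\operatorname{tr}PS=\sum w_\omega e^{i\omega}$. Taking real parts gives
$$\varepsilon rL\ge\sum_{|\omega|\le\alpha}(r-w_\omega)(\cos\omega-\cos\alpha)+\sum_{|\omega|>\alpha}w_\omega(\cos\alpha-\cos\omega).$$
Every summand is nonnegative. Hence
$$\operatorname{tr}\Pi(I-P)\le\sum_{|\omega|\le(1-\delta)\alpha}(r-w_\omega)\le\frac{\varepsilon rL}{\Delta}=\frac L4.$$

**Step 5: the last term of (7).** In the Hilbert–Schmidt norm,
$$(\operatorname{tr}\Pi P')^{1/2}=\|\Pi P'\|_{HS}\le\|\Pi(1-\chi)\|_{HS}+\|\Pi\chi P'\|_{HS}.$$
The exponential basis vectors have constant modulus, so
$$\|\Pi(1-\chi)\|_{HS}^2=\frac{\nu L'}{2N}\sum_{-N<n\le N}(1-\chi(|n|))^2\le\nu L\,\frac{M+1}N.$$
In the orthonormal exponential bases, each matrix entry of $\Pi\chi U:\mathcal E'\to\mathcal E''$ has the form
$$\frac1{2N}\sum_{n=1}^{N-1}\chi(n)u_n(e^{in\omega}+e^{-in\omega}),\qquad|\omega|\le2\alpha.$$
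By (6), this map has Hilbert–Schmidt norm $O(e^{-cN})$. By (5), $U^{-1}P'$ maps $\mathcal H$ into $\mathcal E'$ with norm at most $e^{o(N)}$. Composing the two maps gives $\|\Pi\chi P'\|_{HS}\to0$. Thus $\operatorname{tr}\Pi P'\le(\nu\delta+o(1))L$.

Divide (7) by $L$ and let $N\to\infty$. We get
$$\nu(1-\delta)\le\tfrac14+(r-k)+\nu\delta.$$
So the integer $\nu+k-r$ is at most $\frac14+2r\delta=\frac12$. ∎

## 3. Recurrences of infinite order

Let $a_n(t)=\sum_ja_{n,j}t^j$ be holomorphic in $\mathbb D$. Suppose that $a_n\to a$ locally uniformly and $a(0)\ne0$. Consider the equation
$$\sum_{j\ge0}a_{n,j}x_{n+j}=y_n\qquad\text{for all large }n.\tag{8}$$
We identify sequences that agree for large $n$. Let $\mathcal X_{\le\sigma}$ and $\mathcal X_{<\sigma}$ be the spaces of solutions with $y=0$ that satisfy $\operatorname{rt}x_n\le\sigma$ and $\operatorname{rt}x_n<\sigma$, respectively. Call $q\in(0,1)$ *admissible* if $a$ has no zero on $|t|=q$.

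Parts 1 and 2 below are essentially due to Perron [13]. We prove them because part 3 needs the construction.

**Proposition 6.**

1. *For $0<\sigma<1$, $\dim\mathcal X_{\le\sigma}$ is the number of zeros of $a$ in $|t|\le\sigma$. For $0<\sigma\le1$, $\dim\mathcal X_{<\sigma}$ is the number of zeros in $|t|<\sigma$.*
2. *If $q$ is admissible and $y_n=O(q^n)$, then (8) has a solution $x_n=O(q^n)$.*
3. *Let $Z$ be a set of zeros of $a$ on $|t|=\sigma<1$, of total multiplicity $\nu$. Let $\mathcal N$ consist of those $x\in\mathcal X_{\le\sigma}$ for which $\sum x_nz^n$ is regular at every $1/\lambda$, $\lambda\in Z$. Then $\mathcal N$ has codimension at least $\nu$ in $\mathcal X_{\le\sigma}$.*

*Proof of 1 and 2.* Fix an admissible $q$. Let $B$ be the Banach space of sequences with norm $\sup_{n\ge0}|x_n|q^{-n}$. The shift $(Sx)_n=x_{n+1}$ has norm $q$ on $B$.

Write $a=ub$, where $b$ is the monic polynomial, of degree $\ell$ say, formed from the zeros in $|t|<q$. Then $u(S)$ is invertible. For $|\lambda|<q$ the operator $S-\lambda$ is onto, with right inverse given by $x_n=\sum_{j<n}\lambda^{n-1-j}y_j$. So $a(S)$ is onto, and its kernel is the full solution space of the recurrence $b(S)x=0$. With $\vec x_n=(x_n,\dots,x_{n+\ell-1})^T$, it follows that
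$$\Theta:x\mapsto(a(S)x,\vec x_0)$$
is an isomorphism from $B$ to $B\oplus\mathbb C^\ell$.

Define $(T_Nx)_n=\sum_ja_{N+n,j}x_{n+j}$ and $\Theta_Nx=(T_Nx,\vec x_0)$. Cauchy's estimates give $\|T_N-a(S)\|\to0$. Hence $\Theta_N$ is invertible for $N\ge N_0$, and $\Theta_N^{-1}\to\Theta^{-1}$. This proves part 2.

It also shows that the $O(q^n)$ homogeneous solutions on $n\ge N$ form an $\ell$-dimensional space, parametrized by $\vec x_N$. Enlarge $N_0$ so that $a_{N,0}\ne0$ for $N\ge N_0$. Restriction from $n\ge N$ to $n\ge N+1$ is then injective on these spaces, hence bijective. So the space of all $O(q^n)$ homogeneous solutions has dimension $\ell$. Letting $q$ approach $\sigma$ from either side proves part 1.

We represent these solutions on $n\ge N_0$. Since $\vec x_{n+1}$ consists of the first $\ell$ entries of $S\Theta_n^{-1}(0,\vec x_n)$, they satisfy
$$\vec x_{n+1}=A_n\vec x_n,\qquad A_n\to A,\tag{9}$$
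where $A$ is the companion matrix of $b$.

*Proof of 3.* We may assume $Z\neq\emptyset$. Take $q>\sigma$ such that $a$ has no zero in $\sigma<|t|\le q$. By part 1, the $O(q^n)$ homogeneous solutions form exactly $\mathcal X_{\le\sigma}$.

Split $\mathbb C^\ell=H^+\oplus H^-$ into the spectral subspaces of $A$ for eigenvalues of modulus $\sigma$ and of smaller modulus. Write $v=v^++v^-$ and $r=\dim H^+$. Choose $\sigma_1<\sigma_2<\sigma$ and norms such that $|Av|\le\sigma_1|v|$ on $H^-$ and $|Av|\ge\sigma_2|v|$ on $H^+$. Put $|v|=\max(|v^+|,|v^-|)$ and $\epsilon_n=\|A_n-A\|$.

We have $\mathcal X_{<\sigma}\subset\mathcal N$. Choose a complement $\mathcal X'$ of $\mathcal X_{<\sigma}$ in $\mathcal X_{\le\sigma}$ with a basis $x^1,\dots,x^r$ whose first $k$ members lie in $\mathcal N$, where $r-k=\operatorname{codim}\mathcal N$.

Fix $0<\eta<1$ and let $\mathcal C=\{v:|v^-|<\eta|v^+|\}$. For $v\in\mathcal C$,
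$$|(A_nv)^-|\le(\sigma_1\eta+\epsilon_n)|v^+|,\qquad|(A_nv)^+|\ge(\sigma_2-\epsilon_n)|v^+|.$$
So $A_n\mathcal C\subset\mathcal C$ for $n\ge n_\eta$. If a solution has $\vec x_n\notin\mathcal C$ for all $n\ge n_\eta$, then
$$|\vec x_n|\le|\vec x_n^{\,-}|/\eta,\qquad|\vec x_{n+1}^{\,-}|\le(\sigma_1+\epsilon_n/\eta)|\vec x_n^{\,-}|,$$
and therefore $x\in\mathcal X_{<\sigma}$. Consequently the increasing open sets $\{x\in\mathcal X':\vec x_n\in\mathcal C\}$, $n\ge n_\eta$, cover the unit sphere of $\mathcal X'$. By compactness, one of them contains it.

Since $\eta$ is arbitrary, for large $n$ the map $x\mapsto\vec x_n^{\,+}$ is an isomorphism from $\mathcal X'$ to $H^+$. Moreover $\vec x_n^{\,-}=J_n\vec x_n^{\,+}$ on $\mathcal X'$, with linear maps $J_n\to0$.

Fix a basis of $H^+$. Let $Y_n$ be the invertible matrix with columns $\sigma^{-n}(\vec x^{\,j}_n)^+$, $j=1,\dots,r$. By (9) and $J_n\to0$,
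$$Y_{n+1}Y_n^{-1}\to\sigma^{-1}A|_{H^+}.$$
The entries of column $j$ are fixed linear combinations of the sequences $\sigma^{-n}x^j_{n+i}$, $0\le i<\ell$. So the first $k$ columns of $\sum Y_nz^n$ are regular at $\sigma/\lambda$ for all $\lambda\in Z$. Theorem 5 gives $r-k\ge\nu$. ∎

## 4. Proof of Theorem 1

Let $\mu$ be regular. Then $\operatorname{supp}\mu$ and $E$ have the same capacity, hence the same Green function, and so $\partial E\subset\operatorname{supp}\mu$. We use two standard facts.

- For every compact $K$, $\operatorname{rt}\|p_n\|_K\le\|\varphi\|_K$ [14, Theorem 3.2.1].
- The errors $d_n$ of best uniform approximation to $h$ on $E$ by polynomials of degree less than $n$ satisfy $\operatorname{rt}d_n\le1/\rho(h)$ (Bernstein–Walsh; see [15, §6.3]).

Since $|[h]_n|\le\mu(E)^{1/2}d_n$, the series $\sum[h]_np_n$ converges locally uniformly in $D_\rho$ for $\rho=1/\operatorname{rt}[h]_n\ge\rho(h)$. Its sum equals $h$ in $L^2(\mu)$, hence on $\partial E$, hence near $E$. Thus
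$$h=\sum[h]_np_n\ \text{ in }D_{\rho(h)},\qquad\operatorname{rt}[h]_n=1/\rho(h).\tag{10}$$

Under (c), expanding $h$ gives, for large $n$,
$$[Q_{n+m}h]_{n+m}=\sum_{j\ge0}a_{n,j}[h]_{n+j},\qquad a_{n,j}:=[Q_{n+m}p_{n+j}]_{n+m}.\tag{11}$$
Here $a_{n,0}=\kappa_n/\kappa_{n+m}$, and $|a_{n,j}|\le C:=\sup_n\|Q_n\|_E$ by the Cauchy–Schwarz inequality.

**Lemma 7.** *Under (c), no nonzero $g\in V$ is entire.*

*Proof.* Put $X_n=\sum_{j\ge n}|[g]_j|$. The left side of (11) vanishes for $h=g$. So for $n\ge n_0$,
$$X_n\le\Big(1+C\frac{\kappa_{n+m}}{\kappa_n}\Big)X_{n+1}\le2C\frac{\kappa_{n+m}}{\kappa_n}X_{n+1}.$$
The product of these factors telescopes, and regularity gives
$$X_{n_0}\le(2C)^{n-n_0}\frac{\kappa_n\cdots\kappa_{n+m-1}}{\kappa_{n_0}\cdots\kappa_{n_0+m-1}}X_n\le C_1^nX_n.$$
If $g$ is entire, then $X_n^{1/n}\to0$ by (10), so $X_{n_0}=0$. Then $g$ is a polynomial, and $g=0$ by (c). ∎

For $\xi\notin E$ put $e_k=(z-\xi)^{-k}$. Then $[e_1]_n=-s_n(\xi)$ and $\operatorname{rt}[e_k]_n=1/\varphi(\xi)$. If $\deg q\le m\le n$, Taylor's formula gives
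$$[qe_k]_n=\sum_{j<k}\frac{q^{(j)}(\xi)}{j!}[e_{k-j}]_n.\tag{12}$$

The next lemma is the direct argument of [1], localized at one point.

**Lemma 8.** *Let $(q_n)$ be a bounded sequence of denominators, not necessarily monic. If $1\le t\le\tau(\xi)$ and $|s_n(\xi)|^{1/n}\to1/\varphi(\xi)$, then $\operatorname{rt}q_n^{(j)}(\xi)\le\varphi(\xi)/R_{\xi,t}$ for $j<t$.*

*Proof.* We use induction on $t$. Write $g\in\mathcal G_{\xi,t}$ as $h+\sum_{k\le t}\beta_ke_k$, where $\beta_t\ne0$ and $\rho(h)=\rho((z-\xi)^tg)$. By (12), the relation $[q_ng]_n=0$ becomes
$$\frac{\beta_t}{(t-1)!}\,s_n(\xi)\,q_n^{(t-1)}(\xi)=[q_nh]_n+\sum_{j\le t-2}q_n^{(j)}(\xi)\,\epsilon_{n,j},$$
where $\operatorname{rt}\epsilon_{n,j}\le1/\varphi(\xi)$. By (10), $\operatorname{rt}[q_nh]_n\le1/\rho(h)$. Divide by $s_n(\xi)$, apply the induction hypothesis, and take the supremum of $\rho(h)$ over $g$. ∎

*Proof of Theorem 1, part 1.* We count dimensions level by level, as in [1, 2]. Let $0\ne g\in V$. By Lemma 7, $\rho(g)<\infty$. Since $[Qg]_n=[(Q-Q_n)g]_n$, (10) gives
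$$\rho(Qg)\ge\rho(g)/\theta>\rho(g),\tag{13}$$
with $1/0=\infty$. So every $g\in V_\rho$ is meromorphic near $\overline D_\rho$. Its poles on $\Gamma_\rho$ are zeros of $Q$, with orders at most their multiplicities. In particular $\tau(\xi)\le\nu(\{\xi\})$ for every $\xi\notin E$.

Taking principal parts embeds $V_\rho/V_\rho^+$ in a space of dimension $\nu(\Gamma_\rho)$. But
$$m=\dim V=\sum_{1<\rho<\infty}\dim V_\rho/V_\rho^+\le\sum_{1<\rho<\infty}\nu(\Gamma_\rho)\le m.$$
Hence $Q$ has no zero on $E$, and all these embeddings are onto. For each zero $\zeta$ and each $1\le t\le\nu(\{\zeta\})$, there is therefore $g_{\zeta,t}\in V$ such that $g_{\zeta,t}-(z-\zeta)^{-t}$ is holomorphic near $\overline D_{\varphi(\zeta)}$. This proves (a) and $Q=Q^{\mathbf F}$.

Put $D=D_{\varphi(\zeta)/\theta}$. By (13), $Qg_{\zeta',t'}$ is holomorphic in $D$ whenever $\varphi(\zeta')\ge\varphi(\zeta)$. Remove the other poles of $g_{\zeta,t}$ in $D$ by subtracting multiples of the $g_{\zeta',t'}$ with $\varphi(\zeta')>\varphi(\zeta)$, in order of increasing $\varphi(\zeta')$. The result lies in $\mathcal G_{\zeta,t}$ and has no other pole in $D$. Hence $R_{\zeta,t}\ge\varphi(\zeta)/\theta$ for all such $\zeta$ and $t$, that is, $\theta\ge\theta_{\mathbf F}$.

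*Part 2.* Take any denominators $q_n$ of norm $1$. Lemma 8 and Hermite interpolation give
$$q_n=C_nQ^{\mathbf F}+r_n,\qquad\deg r_n<m,\qquad\operatorname{rt}\|r_n\|\le\theta_{\mathbf F}<1.$$
Hence $\liminf|C_n|>0$. So every denominator has degree $m$ for large $n$, which forces uniqueness. Dividing by $C_n$ gives (b) with $\theta\le\theta_{\mathbf F}$, and part 1 gives equality.

For (2), subtract from $F_i$ its principal parts in $D_{\rho_i^*}$ to get a function $h$ with $\rho(h)\ge\rho_i^*$. By Lemma 8,
$$Q_nF_i=Q_nh+\sum_{\xi,k}\beta_{n,\xi,k}(z-\xi)^{-k}+(\text{a polynomial of degree}<m),$$
where $\operatorname{rt}\beta_{n,\xi,k}\le\varphi(\xi)/\rho_i^*$. Put $\mathcal R_nf=f-\sum_{j<n}[f]_jp_j$. By (10),
$$\operatorname{rt}\|\mathcal R_n(Q_nh)\|_K\le\frac{\|\varphi\|_K}{\rho_i^*},\qquad\operatorname{rt}\|\mathcal R_n(z-\xi)^{-k}\|_K\le\frac{\|\varphi\|_K}{\varphi(\xi)}.$$
For the second bound, estimate the tail if $\|\varphi\|_K<\varphi(\xi)$, and the partial sum otherwise. Since $Q_nF_i-P_{n,i}=\mathcal R_n(Q_nF_i)$ and $Q^{\mathbf F}$ has no zero on $K$, (2) follows. ∎

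## 5. Proof of Theorem 2

Assume (R). Cauchy's formula and orthogonality give
$$[h]_n=\frac1{2\pi i}\int_{\Gamma_\rho}hs_n\,dz\quad(1<\rho<\rho(h)),\qquad p_n(z)s_n(z)=\int\frac{|p_n(x)|^2}{z-x}\,d\mu(x).\tag{14}$$
So $(p_ns_n)$ is a normal family off $E$. Take $h=p_{n+j}$ in (14). By (R), every limit function $u$ of this family satisfies
$$\frac1{2\pi i}\int_{\Gamma_\rho}\Phi^ju\,dz=\delta_{j,0}\qquad(j\in\mathbb Z).$$
Comparing Laurent coefficients gives $(u\circ\Psi)\Psi'=1/w$. Hence
$$p_ns_n\to\Phi'/\Phi\quad\text{locally uniformly in }\mathbb C\setminus E.\tag{15}$$
With (R), this gives $|s_n|^{1/n}\to1/\varphi$ off $E$. The maximum principle at infinity gives $\kappa_{n+1}/\kappa_n\to\Phi'(\infty)=1/\operatorname{cap}E$. So $\mu$ is regular and Section 4 applies.

*Part 1.* By (14), (15) and (R), the coefficients in (11) satisfy
$$a_{n,j}\to\frac1{2\pi i}\int_{|w|=\rho}Q(\Psi(w))\,w^{j-m-1}\,dw.$$
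They are uniformly bounded. Hence, locally uniformly in $\mathbb D$,
$$a_n(t)=\sum_ja_{n,j}t^j\to a(t)=t^mQ(\Psi(1/t)),\qquad a(0)=(\operatorname{cap}E)^m\ne0.$$
The zeros of $a$ are the points $1/\Phi(\zeta)$ with $Q(\zeta)=0$ and $\zeta\notin E$, with the same multiplicities.

By (10), (11) and (c), the map $g\mapsto([g]_n)$ embeds the $m$-dimensional space $V$ in $\mathcal X_{<1}$. By Proposition 6(1), $\dim\mathcal X_{<1}=\nu(\mathbb C\setminus E)\le m$. So $Q$ has no zero on $E$, and
$$g\mapsto([g]_n)\ \text{ is an isomorphism from }V\text{ onto }\mathcal X_{<1}.\tag{16}$$
It carries $V_\rho$ to $\mathcal X_{\le1/\rho}$ and $V_\rho^+$ to $\mathcal X_{<1/\rho}$. This proves part 1.

*Part 2.* Put $\theta_t=\max_{j<t}\operatorname{rt}Q_n^{(j)}(\zeta)$. If $t\le\tau(\zeta)$, Lemma 8 gives $\theta_t\le\varphi(\zeta)/R_{\zeta,t}<1$.

Conversely, suppose $\theta_t<1$. Let $1\le k\le t$ and $e_k=(z-\zeta)^{-k}$. Choose an admissible $q$ with
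$$\theta_t/\varphi(\zeta)<q<1/\varphi(\zeta).$$
By (12), $y_n:=[Q_{n+m}e_k]_{n+m}=O(q^n)$. Proposition 6(2) gives a solution $x_n=O(q^n)$ of (8). By (11), the sequence $[e_k]_n-x_n$ belongs to $\mathcal X_{<1}$. By (16), it equals $[g]_n$ for some $g\in V$ and all large $n$.

By (10), $g-e_k$ is holomorphic in $D_{1/q}$, which contains $\overline D_{\varphi(\zeta)}$. As this holds for every $k\le t$, we get $\tau(\zeta)\ge t$ and $R_{\zeta,t}\ge1/q$. Letting $q\downarrow\theta_t/\varphi(\zeta)$ proves the rate formula.

It remains to show, as in [5], that $\theta_t<1$ if and only if $\gamma(\zeta)\ge t$. Both fail for $t>m$, so let $t\le m$. The number $Q_n^{(j)}(\zeta)/j!$ is the sum of all products of $m-j$ of the bounded factors $\zeta-\zeta_{n,i}$.

If $\gamma(\zeta)\ge t>j$, every such product has a geometrically small factor. So $\theta_t<1$.

If $\theta_t<1$ and $\gamma(\zeta)\ge j$ for some $j<t$, then the sum is geometrically small, and so is every product other than $\prod_{i>j}(\zeta-\zeta_{n,i})$. Hence that product is geometrically small too. Its smallest factor is $\zeta-\zeta_{n,j+1}$, so $\gamma(\zeta)\ge j+1$. Induction gives $\gamma(\zeta)\ge t$. ∎

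## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* We pass to a recurrence for Laurent coefficients, following an idea of Buslaev [8, 9] that is also used in [10].

For $g\in V$ write $g(\Psi(w))=\sum_{n\in\mathbb Z}\hat g_nw^n$ in $1<|w|<\rho(g)$. The part with $n<0$ is holomorphic in $|w|>1$. So $\sum_{n\ge0}\hat g_nw^n$ has radius of convergence $\rho(g)$. For $g\in V_\rho$ and $\zeta\in\Gamma_\rho$, this series is regular at $\Phi(\zeta)$ exactly when $g$ is regular at $\zeta$.

Put $H_n=c_n\Phi^{n+1}s_n/\Phi'$. Since $s_n=O(z^{-n-1})$, the function $H_n$ is holomorphic at infinity. By (S), (15) and the maximum principle, $H_n\to1/W$ locally uniformly in $\overline{\mathbb C}\setminus E$. Hence
$$b_n(t)=\sum_jb_{n,j}t^j:=t^m(Q_{n+m}H_{n+m})(\Psi(1/t))\ \longrightarrow\ b(t):=t^m(Q/W)(\Psi(1/t))$$
locally uniformly in $\mathbb D$, and $b(0)\ne0$. By Theorem 2, $b$ has exactly $m$ zeros, namely the points $1/\Phi(\zeta_j)$.

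Substituting $z=\Psi(w)$ in (14) gives, for $g\in V$ and $1<\rho'<\rho(g)$,
$$0=c_{n+m}[Q_{n+m}g]_{n+m}=\frac1{2\pi i}\int_{|w|=\rho'}g(\Psi(w))\,b_n(1/w)\,\frac{dw}{w^{n+1}}=\sum_{j\ge0}b_{n,j}\hat g_{n+j}.$$
So $g\mapsto(\hat g_n)_{n\ge0}$ maps $V$ into the space $\mathcal X_{<1}$ of this recurrence. The map is injective by Lemma 7, and hence onto by Proposition 6(1). It carries $V_\rho$ onto $\mathcal X_{\le1/\rho}$. Now (3) is Proposition 6(3) for the set $\{1/\Phi(\zeta):\zeta\in Z\}$.

To construct the basis, treat the zeros $\zeta_j$ on a level curve $\Gamma_\rho$ one at a time. Choose $g_j\in V_\rho$ outside two subspaces:

- the functions regular at $\zeta_j$, a proper subspace by (3);
- the span of $V_\rho^+$ and the functions already chosen on this level, a proper subspace by Theorem 2(1).

The functions chosen on each level form a basis of $V_\rho/V_\rho^+$. Together they form a basis of $V$. ∎

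*Proof of Corollary 4.* In part 1, the denominators have degree $m$ for large $n$, so no common factor has been cancelled. Thus the $n$-th Taylor coefficient of $Q_ng$ vanishes for all $g\in V$. Since $Q_n\to Q$ and $Q(0)\ne0$, this recurrence bounds the coefficients of $g$ by a geometric sequence. After a dilation of $z$, all $F_i$ are holomorphic near $\overline{\mathbb D}$. Apply Theorems 2 and 3 with $E=\overline{\mathbb D}$ and $p_n=z^n$.

In part 2, let $\mathbf F$ consist of the generating functions of any fundamental system, with all $m_i=1$. Since $\alpha_{n,m}\ne0$, no nontrivial solution is eventually zero. So (c) holds with $Q_n=(1+\sum_j\alpha_{n,j}z^j)/\alpha_{n,m}$. Dilate as before and apply Theorem 3. ∎

## 7. Two counterexamples

### 7.1 C1 and C2 fail without (c)

Take $p_n=z^n$ and $m_1=m_2=1$. Put
$$x_n=\frac1{\lfloor n/4\rfloor!},\qquad y_n=\frac1{\lfloor(n+2)/4\rfloor!},\qquad F_1=\sum x_n\Big(\frac z2\Big)^n,\qquad F_2=\sum y_n\Big(\frac z2\Big)^n.$$
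For $Q_n=q_0+q_1(z/2)+q_2(z/2)^2$, the defining equations are
$$q_0x_n+q_1x_{n-1}+q_2x_{n-2}=0,\qquad q_0y_n+q_1y_{n-1}+q_2y_{n-2}=0.$$
For $n\ge8$, one of the two sequences is constant on $\{n-2,n-1,n\}$ and the other has exactly one jump there. The equations reduce to $q_0+q_1+q_2=0$, together with $q_0=0$ for even $n$ and $q_2=0$ for odd $n$.

So $Q_n$ is unique and equals $z(z-2)$ or $z-2$. The factor $z-2$ does not cancel, because $P_{n,1}(2)$ is a nonzero multiple of $x_{n-2}$ or $x_{n-1}$. Every denominator therefore vanishes at $2$, although $F_1$ and $F_2$ are entire.

### 7.2 The hypotheses of [1] do not suffice without a rate

We construct a regular measure on $E=[-2,2]$ satisfying (1), and functions $F_1,F_2$ with $m_1=m_2=1$. Their denominators are unique for large $n$ and tend to $(z+3)(z-5)$, yet $\rho(F_i)>\varphi(-3)$. The construction uses Millionshchikov's device of mixing growth rates by small rotations.

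**The measure.** Let $I=\bigcup_{k\ge1}[k^3,k^3+3k]$. Define a probability measure $\mu$ by the recurrence
$$zp_n=\alpha_{n+1}p_{n+1}+\beta_np_n+\alpha_np_{n-1}.$$
Here $\beta_n=1$ for $n\in I$ and $\beta_n=0$ otherwise. Also $\alpha_n=\frac12$ if $n\in I$ or $n-1\in I$, and $\alpha_n=1$ otherwise.

Since $\alpha_n+\beta_n+\alpha_{n+1}\le2$, the support lies in $E$. Since $I$ has density zero, $\kappa_n^{1/n}=(\alpha_1\cdots\alpha_n)^{-1/n}\to1$, so $\mu$ is regular. Also $\kappa_{n-2}/\kappa_n\ge\frac14$. The other two conditions in (1) follow from regularity because $E$ is convex [1, §1].

Let $\zeta_1=-3$ and $\zeta_2=5$. For $\zeta=\zeta_i$, the numbers $s_n(\zeta)$ are nonzero by (14), tend to zero, and satisfy the three-term recurrence for $n\ge1$. Hence $|s_n|\le\frac23\max(|s_{n-1}|,|s_{n+1}|)$, which forces $|s_n|$ to decrease. The ratios $t_n=s_{n+1}/s_n$ therefore satisfy
$$t_n=\frac{\alpha_{n+1}}{\zeta-\beta_{n+1}-\alpha_{n+2}t_{n+1}},\qquad\frac1{12}\le|t_n|<1.$$

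Between the blocks of $I$, this recursion is the contraction $t\mapsto1/(\zeta-t)$ of $[-1,1]$, with fixed point $1/\Phi(\zeta)$. Inside the blocks it is the contraction $t\mapsto1/(\mp8-t)$, with fixed point $\mp t_*$, where $t_*=4-\sqrt{15}$ and the upper sign belongs to $\zeta_1$. Put $\Delta_n=\operatorname{diag}(t_n(\zeta_1),t_n(\zeta_2))$ and $\Lambda=\operatorname{diag}(-1,1)$. As $k\to\infty$:

- $\Delta_n=t_*\Lambda+o(1)$ for $k^3\le n<k^3+k$;
- $|t_n(\zeta_i)|=1/\varphi(\zeta_i)+o(1)$ for all but $O(k)$ indices in $[k^3,(k+1)^3)$.

**The functions.** Let $O_k$ be the rotation through $\pi/(2k)$. Put
$$B_{k^3+j}=t_*\Lambda^{j+1}O_k\Lambda^{-j}\quad(0\le j<k),$$
and $B_n=\Delta_n$ for all other $n$. Then $B_n-\Delta_n\to0$. Define
$$X_0=\operatorname{Id},\qquad X_{n+1}=B_nX_n,\qquad([F_1]_n,[F_2]_n)=(1,1)X_n.$$

The product of the $B_n$ over the $k$-th modified stretch is $t_*^k\Lambda^kO_k^k$, which is antidiagonal. So between these stretches each column of $X_n$ has one nonzero entry, and its position switches at every stretch. The intervals $[k^3,(k+1)^3)$ with $k$ even cover a set of density $\frac12$. Therefore
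$$\|X_n\|^{1/n}\to(\varphi(\zeta_1)\varphi(\zeta_2))^{-1/2}.$$
Hence the series $\sum[F_i]_np_n$ define functions with $\rho(F_i)\ge\sqrt{\varphi(-3)\varphi(5)}>\varphi(-3)$.

**The denominators.** Fix a polynomial $q$ of degree at most $2$. For $n\ge2$ we have $[qh]_n=\sum_{|j|\le2}c_{n,j}[h]_{n+j}$, with bounded $c_{n,j}$ independent of $h$. By (12),
$$\sum_{|j|\le2}c_{n,j}s_{n+j}(\zeta_i)=q(\zeta_i)s_n(\zeta_i).$$
Since $X_{n+j}X_n^{-1}=\operatorname{diag}\big(s_{n+j}(\zeta_i)/s_n(\zeta_i)\big)+o(1)$, it follows that
$$([qF_1]_n,[qF_2]_n)\,X_n^{-1}\to(q(-3),q(5)).$$
The limiting linear map has rank $2$, and its kernel is spanned by $(z+3)(z-5)$. So $Q_n$ is unique for large $n$ and tends to $(z+3)(z-5)$. Nevertheless $-3$ is not a system singularity, and Theorem 2(1) fails at $\rho=\varphi(-3)$.

## References

1. N. Bosuwan, G. López Lagomasino, *Determining system poles using row sequences of orthogonal Hermite–Padé approximants*, J. Approx. Theory 231 (2018), 15–40; arXiv:1606.07920.
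2. J. Cacoq, B. de la Calle Ysern, G. López Lagomasino, *Direct and inverse results on row sequences of Hermite–Padé approximants*, Constr. Approx. 38 (2013), 133–160.
3. N. Bosuwan, G. López Lagomasino, *Direct and inverse results on row sequences of simultaneous Padé–Faber approximants*, arXiv:1801.03004.
4. N. Bosuwan, G. López Lagomasino, Y. Zaldivar Gerpe, *Direct and inverse results for multipoint Hermite–Padé approximants*, arXiv:1810.07061.
5. G. López Lagomasino, Y. Zaldivar Gerpe, *Inverse results on row sequences of Hermite–Padé approximation*, arXiv:1701.04797.
6. A. Supuang, N. Bosuwan, *Rate of system pole detection using Hermite–Padé approximants to polynomial expansions*, Dolomites Res. Notes Approx. 19 (2026), 116–126.
7. S. P. Suetin, *On an inverse problem for the m-th row of a Padé table*, Math. USSR-Sb. 52 (1985), 231–244.
8. V. I. Buslaev, *Relations for the coefficients, and singular points of a function*, Math. USSR-Sb. 59 (1988), 349–377.
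9. V. I. Buslaev, *An analogue of Fabry's theorem for generalized Padé approximants*, Sb. Math. 200 (2009), 981–1050.
10. N. Bosuwan, G. López Lagomasino, E. B. Saff, *Determining singularities using row sequences of Padé-orthogonal approximants*, arXiv:1306.0209.
11. G. López Lagomasino, *On row sequences of Padé and Hermite–Padé approximation*, arXiv:1502.03958.
12. G. López Lagomasino, Y. Zaldivar Gerpe, *Higher order recurrences and row sequences of Hermite–Padé approximation*, arXiv:1801.02650.
13. O. Perron, *Über Summengleichungen und Poincarésche Differenzengleichungen*, Math. Ann. 84 (1921), 1–15.
14. H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
15. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
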